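\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Aa}{\mathcal{A}}
\DeclareMathOperator{\ord}{Ord}
\DeclareMathOperator{\annot}{Annot}

\title{A Short Proof of the Carpenter's Rule Theorem \\ for Self-Touching Linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbott, Demaine, and Gassend extended the Carpenter's Rule Theorem to planar
chains whose bars may touch: the space of noncrossing configurations is
connected for an open chain, and has at most two components for a closed chain.
We give a short proof that needs no real algebraic geometry. We unfold nearby
nontouching chains expansively and take a limit of the motions. The limit
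exists because every coordinate of a configuration, including the annotations
that record how overlapping bars are stacked, is up to sign a continuous
function of the distances between vertices. The same proof shows that
self-touching chains can be unfolded expansively.
\end{abstract}

\section{Introduction}

A carpenter's rule is usually stored fully folded, with its segments pressed
against each other. If the segments are modeled as having no thickness, this
everyday position falls outside the Carpenter's Rule Theorem of Connelly,
Demaine, and Rote~\cite{CDR03}, which straightens or convexifies a planar chain
only when the chain starts out simple. Even describing such a position takes
care, because the locations of the vertices do not say in what order
overlapping bars are stacked.

Connelly, Demaine, and Rote~\cite{CDR02} recorded this order combinatorially.
Abbott, Demaine, and Gassend~\cite{ADG09} gave an equivalent description by
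limits. They annotate each nontouching configuration with one real number for
every ordered pair of bars, and take limits of annotated configurations whose
bar lengths tend to the prescribed ones. (Holding the lengths fixed would miss
some self-touching configurations; see also~\cite{IP11}.) Their main theorem
says that the resulting space is connected for an open chain and has at most
two components for a closed chain.

Their proof studies the whole space of configurations whose bar lengths are
within $\varepsilon$ of the prescribed ones. It shows that this space and its
annotated versions are semi-algebraic, controls their components by deforming
between canonical configurations with different bar lengths, and intersects
nested compact connected sets as $\varepsilon\to0$. Real algebraic geometry
bounds the number of components along the way, and is what turns connectedness
into an actual motion.

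\paragraph{Our results.}
We prove the same theorem by following a single sequence of motions. Given a
self-touching configuration, we apply the nontouching theorem to the
configurations that approximate it, and show that the resulting motions have a
uniformly convergent subsequence.

The apparent obstacle is that the annotations are discontinuous exactly where
bars overlap, so a limit of continuous motions might jump from one stacking
order to another. Two observations exclude this. First, the \emph{absolute
value} of an annotation extends continuously to all positions of the bars.
Second, continuous real functions are equicontinuous as soon as their absolute
values are. The Arzel\`a--Ascoli theorem then produces the motion. None of the
steps listed in the previous paragraph is needed, and we obtain something not
stated in~\cite{ADG09}: the unfolding motion can be taken to be expansive.

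We use the definitions of~\cite{ADG09} but none of its results. Like that
paper, we take the nontouching case as known; Section~\ref{sec:known} states
exactly what we assume. The idea of timing expansive motions by the sum of all
distances and passing to a limit is due to Pardon~\cite{Par09}, who used it to
convexify rectifiable simple closed curves, where no stacking order arises. Our
contribution is to carry the annotations through such a limit.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes terminology and recalls the nontouching case.
Section~\ref{sec:noncrossing} defines noncrossing configurations and shows that
expansive motions pass to the limit. Section~\ref{sec:main} deduces the
theorem.

\section{Linkage Preliminaries}
\label{sec:prelim}

\subsection{Configurations and Motions}

\begin{definition}
A \emph{linkage} $\LL=(G,\ell)$ is a finite graph $G$ whose edges, called
\emph{bars}, have lengths $\ell(e)\ge0$. A \emph{configuration} places the
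vertices in $\RR^2$ so that every bar is a segment of the given length. It is
\emph{nontouching} if distinct bars meet only at endpoints of both, and two
vertices coincide only when a path of zero-length bars joins them.
\end{definition}

\begin{definition}
A \emph{motion} is a continuous path of configurations of one linkage,
parametrized by $[0,1]$. It is \emph{expansive} if the distance between any two
vertices is a nondecreasing function of time.
\end{definition}

The linkage is an \emph{open chain} if $G$ is a path, and a \emph{closed chain}
if $G$ is a cycle. We number and orient the bars $e_1,\dots,e_n$ along the
chain. A configuration of an open chain is \emph{straight} if all bars of
positive length point the same way. A configuration of a closed chain is
\emph{convex} if it is nontouching and bounds a convex region of positive area;
angles of $\pi$ are allowed. By a \emph{rigid motion} we mean an
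orientation-preserving isometry of the plane. These form a path-connected
group.

\subsection{The Nontouching Case}
\label{sec:known}

We rely on two published results about simple chains.

\begin{theorem}[Connelly, Demaine, and Rote {\cite[Theorem~1]{CDR03}}]
\label{thm:cdr}
Every nontouching configuration of an open or closed chain of positive total
length has an expansive motion, through nontouching configurations, to a
straight or convex configuration, respectively.
\end{theorem}

\begin{theorem}[Aichholzer et al.~\cite{ADE01}; see also \cite{LW95}]
\label{thm:convex}
Any two counterclockwise convex configurations of a closed chain are joined by
a motion through counterclockwise convex configurations.
\end{theorem}

Both were stated for bars of positive length. To allow zero-length bars,
contract them, move the resulting simple chain, and let them ride along at its
vertices.

\section{Noncrossing Configurations}
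\label{sec:noncrossing}

\subsection{The Order Function}

Definitions~\ref{def:ord} and~\ref{def:noncrossing} come from~\cite{ADG09}.

\begin{definition}
\label{def:ord}
Let $e$ and $f$ be oriented segments, and choose positively oriented Cartesian
coordinates in which $e$ runs from $(0,0)$ to $(l,0)$. Let $d_+$ be the length
of the set of $x\in[0,l]$ such that $(x,y)\in f$ for some $y\ge0$, and define
$d_-$ likewise with $y\le0$. The \emph{order function} is
$\ord(e,f)=d_+-d_-$.
\end{definition}

In particular $\ord(e,e)=0$. We compare $\ord$ with an unsigned quantity. Let
$w(e,f)$ be the length of the part of $e$ covered by the orthogonal projection
of $f$, with $w(e,f)=0$ if $e$ is a point. If the endpoints of $f$ have
$x$-coordinates $x_1\le x_2$, then
\[
  w(e,f)=\max\bigl(0,\ \min(l,x_2)-\max(0,x_1)\bigr).
\]
Thus $w$ is a continuous function of the four endpoints \emph{everywhere}: the
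formula shows this where $l>0$, and the bound $0\le w\le l$ shows it where
$l=0$.

\begin{lemma}
\label{lem:ord}
For distinct bars $e,f$ of a nontouching configuration,
$\ord(e,f)=\pm w(e,f)$, and the sign is $+$ if $f$ lies in the closed
half-plane to the left of $e$. Along a motion through nontouching
configurations, $\ord(e,f)$ is continuous.
\end{lemma}

\begin{proof}
The part of $f$ in the open strip $0<x<l$ is convex and misses $e$. It
therefore lies entirely in $y>0$ or entirely in $y<0$, and $(d_+,d_-)$ is
$(w,0)$ or $(0,w)$ accordingly. This proves the first statement. At a time when
$w>0$, some point of $f$ lies in the strip and has $y\ne0$. At nearby times
that point stays in the strip and on the same side, so the sign is locally
constant. At a time when $w=0$, continuity follows from $|\ord|=w$.
\end{proof}

The continuity statement also appears in \cite[Lemma~1]{ADG09}. What matters
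for us is the identity $|\ord|=w$.

\subsection{Annotations}

For a configuration $C$, let $\annot(C)=(C,A)$, where $A$ is the matrix with
entries $A_{ij}=\ord(C(e_i),C(e_j))$. Let $W(C)$ be the matrix with zero
diagonal and $W_{ij}=w(C(e_i),C(e_j))$ for $i\ne j$. Then $W$ is continuous,
and Lemma~\ref{lem:ord} says that
\begin{equation}
\label{eq:abs}
  |A_{ij}|=W_{ij}(C)\qquad\text{whenever $C$ is nontouching.}
\end{equation}

\begin{definition}
\label{def:noncrossing}
A \emph{noncrossing configuration} of $\LL$ is a pair
$(C,A)=\lim_k\annot(C_k)$, where $C$ is a configuration of $\LL$ and each $C_k$
is a nontouching configuration of some linkage with the same graph. These pairs
form the space $\Aa(\LL)$, with the Euclidean topology.
\end{definition}

In~\cite{ADG09} the bar lengths of $C_k$ must also be within $1$ of those of
$\LL$; this is automatic for large $k$. The orientation of the bars is
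immaterial, since reversing a bar just negates a row of $A$. Rigid motions act
on $\Aa(\LL)$ by moving $C$ and fixing $A$. Reflections act by reflecting $C$
and negating $A$.

\subsection{Limits of Expansive Motions}

\begin{lemma}
\label{lem:sign}
Let $g_k:[0,1]\to\RR$ be continuous. If the functions $|g_k|$ are
equicontinuous, then so are the functions $g_k$.
\end{lemma}

\begin{proof}
Suppose that every $|g_k|$ varies by at most $\varepsilon$ on the interval
$[s,t]$. If $g_k(s)$ and $g_k(t)$ have the same sign, they differ by at most
$\varepsilon$. Otherwise $g_k$ has a zero in $[s,t]$, so
$|g_k|\le\varepsilon$ throughout $[s,t]$, and they differ by at most
$2\varepsilon$.
\end{proof}

\begin{lemma}
\label{lem:limit}
Let $\LL$ be a connected linkage of positive total length, and let
$(C,A)=\lim_k\annot(C_k)$ be as in Definition~\ref{def:noncrossing}. Suppose
each $C_k$ is the start of an expansive motion $C_k(t)$ through nontouching
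configurations. Then, after applying rigid motions, reparametrizing, and
passing to a subsequence, the paths $\annot(C_k(t))$ converge uniformly to an
expansive path in $\Aa(\LL)$ that starts at $(C,A)$.
\end{lemma}

\begin{proof}
Choose a bar $uv$ of positive length in $\LL$, and coordinates in which $C(u)$
is the origin and $C(v)$ is on the positive $x$-axis. Discarding finitely many
$k$, we may assume that the length $\lambda_k$ of this bar in $C_k$ is at least
$\ell(uv)/2$. Move each $C_k(t)$ rigidly so that $u$ is at the origin and $v$
is at $(\lambda_k,0)$. This rigid motion depends continuously on $t$, and at
$t=0$ it tends to the identity as $k\to\infty$. So we still have expansive
motions, and $\annot(C_k(0))\to(C,A)$. As the graph is connected and the bar
lengths converge, all the $C_k(t)$ lie in one bounded set. We prove
equicontinuity in three steps.

\emph{Distances.} Let $D_k(t)$ be the sum of all distances between vertices of
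$C_k(t)$. The function $t+D_k(t)$ is continuous and strictly increasing, and
its total increase is at most some $M$ independent of $k$. Reparametrize
$[0,1]$ so that this function increases at a constant rate. Each of its
summands is nondecreasing, so each distance between two vertices is now an
$M$-Lipschitz function of time.

\emph{Positions.} A vertex $(x,y)$ at distances $r$ from $u$ and $r'$ from $v$
satisfies
\[
  x=\frac{r^2-r'^2+\lambda_k^2}{2\lambda_k},\qquad |y|=\sqrt{r^2-x^2}.
\]
Here $r,r',\lambda_k$ are bounded and $\lambda_k$ is bounded away from $0$.
Hence $x$ and $|y|$, as functions of time, are equicontinuous over all $k$. By
Lemma~\ref{lem:sign}, so is $y$.

\emph{Annotations.} The map $W$ is uniformly continuous on bounded sets, so the
paths $W(C_k(t))$ are bounded and equicontinuous. The annotations of $C_k(t)$
are continuous in $t$ by Lemma~\ref{lem:ord}, and their absolute values are the
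entries of $W(C_k(t))$ by~\eqref{eq:abs}. By Lemma~\ref{lem:sign}, they too are
bounded and equicontinuous.

By the Arzel\`a--Ascoli theorem, a subsequence of the paths $\annot(C_k(t))$
converges uniformly to a continuous path starting at $(C,A)$. Each point of
this path has the bar lengths of $\LL$ and is a limit of annotated nontouching
configurations, so it lies in $\Aa(\LL)$. Limits of nondecreasing functions are
nondecreasing, so the path is expansive.
\end{proof}

\section{The Generalized Carpenter's Rule Theorem}
\label{sec:main}

It remains to see where the limiting motions end. For a closed chain $\LL$, let
$K$ be the set of configurations of $\LL$ that are limits of counterclockwise
convex configurations of linkages with the same graph. In a counterclockwise
convex configuration $P$, each bar lies to the left of every other, so
$\annot(P)=(P,W(P))$ by Lemma~\ref{lem:ord}. Taking limits, we see that
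\[
  P\longmapsto(P,W(P))
\]
is a continuous map from $K$ into $\Aa(\LL)$. We call its image $K^+$, and the
mirror image of $K^+$ we call $K^-$.

\begin{lemma}
\label{lem:convex}
Let $\LL$ be a closed chain of positive total length. Then each of $K$, $K^+$,
and $K^-$ is path-connected or empty.
\end{lemma}

\begin{proof}
It suffices to treat $K$. If one bar has half the total length, then in every
configuration the remaining bars run straight back along it. All configurations
then differ by rigid motions, and we are done. So assume that no bar has half
the total length.

The bars of a counterclockwise convex configuration can be given direction
angles $\theta_1\le\dots\le\theta_n\le\theta_1+2\pi$. By compactness, the same
holds for every $P\in K$. If $P$ is not contained in a line, then because it
closes up, each turn between successive bars of positive length is less than
$\pi$. In this case $P$ is itself convex and counterclockwise.

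If $P$ is contained in a line, then it runs straight from a vertex $a$ to a
vertex $c$ and straight back. Each of these two halves has half the total
length, so they contain vertices $b$ and $d$, respectively, lying strictly
between $a$ and $c$. Keep the four subchains between $a,b,c,d$ straight, and
push $c$ toward $a$, letting $b$ move out to the right of $\overrightarrow{ac}$
and $d$ to the left. For every sufficiently small positive displacement, the
triangles $abc$ and $cda$ are nondegenerate and have acute angles at $a$ and
$c$. So $abcd$ is a counterclockwise convex quadrilateral.

Thus every $P\in K$ is joined within $K$ to a counterclockwise convex
configuration of $\LL$, and Theorem~\ref{thm:convex} joins any two of those.
\end{proof}

We can now prove \cite[Theorem~3]{ADG09}, with expansiveness added.

\begin{theorem}[Generalized Carpenter's Rule Theorem]
\label{thm:main}
If $\LL$ is an open chain, then $\Aa(\LL)$ is path-connected. If $\LL$ is a
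closed chain, then $\Aa(\LL)$ has at most two path components, and hence at
most two connected components. Moreover, when $\LL$ has positive total length,
every noncrossing configuration is joined by an expansive path in $\Aa(\LL)$ to
a straight configuration or to a limit of convex configurations, respectively.
\end{theorem}

\begin{proof}
If all bars have length zero, then all vertices coincide and all annotations
vanish, so $\Aa(\LL)$ is a copy of the plane. Otherwise, let
$(C,A)=\lim_k\annot(C_k)$ be any point of $\Aa(\LL)$. For large $k$,
Theorem~\ref{thm:cdr} gives an expansive motion $C_k(t)$ from $C_k$ to a
straight or convex configuration. Lemma~\ref{lem:limit} turns these motions
into an expansive path in $\Aa(\LL)$ from $(C,A)$ to $\lim_k\annot(C_k(1))$.

Suppose $\LL$ is open. In a straight configuration $W=0$, so by~\eqref{eq:abs}
the path ends at $(S,0)$, where $S$ is a straight configuration of $\LL$. Any
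two such points differ by a rigid motion. Hence $\Aa(\LL)$ is path-connected.

Suppose $\LL$ is closed. Infinitely many of the convex configurations $C_k(1)$
have the same orientation, so the path ends in $K^+$ or in $K^-$. By
Lemma~\ref{lem:convex}, $\Aa(\LL)$ has at most two path components.
\end{proof}

\section{Conclusion}

Passing from simple chains to self-touching ones requires only that the
unfolding motions be expansive and that each annotation be determined up to
sign by a continuous function of the positions. Lemma~\ref{lem:limit} makes no
use of the chain structure. It therefore carries expansive motions of any
connected planar linkage over to self-touching limits, whenever the
approximating nontouching configurations have such motions.

\begin{small}
\begin{thebibliography}{ADE$^+$01}

\bibitem[ADG09]{ADG09}
T.~G. Abbott, E.~D. Demaine, and B.~Gassend.
A generalized Carpenter's Rule Theorem for self-touching linkages.
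arXiv:0901.1322, 2009.

\bibitem[ADE$^+$01]{ADE01}
O.~Aichholzer, E.~D. Demaine, J.~Erickson, F.~Hurtado, M.~Overmars,
M.~A. Soss, and G.~T. Toussaint.
Reconfiguring convex polygons.
\emph{Computational Geometry: Theory and Applications}, 20(1--2):85--95, 2001.

\bibitem[CDR02]{CDR02}
R.~Connelly, E.~D. Demaine, and G.~Rote.
Infinitesimally locked self-touching linkages with applications to locked
trees. In \emph{Physical Knots}, Contemporary Mathematics 304, pages 287--311.
American Mathematical Society, 2002.

\bibitem[CDR03]{CDR03}
R.~Connelly, E.~D. Demaine, and G.~Rote.
Straightening polygonal arcs and convexifying polygonal cycles.
\emph{Discrete \& Computational Geometry}, 30(2):205--239, 2003.

\bibitem[IP11]{IP11}
A.~Igamberdiev and G.~Panina.
Around a conjecture by R.~Connelly, E.~Demaine, and G.~Rote.
arXiv:1106.1134, 2011.

\bibitem[LW95]{LW95}
W.~J. Lenhart and S.~H. Whitesides.
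Reconfiguring closed polygonal chains in Euclidean $d$-space.
\emph{Discrete \& Computational Geometry}, 13:123--140, 1995.

\bibitem[Par09]{Par09}
J.~Pardon.
On the unfolding of simple closed curves.
\emph{Transactions of the American Mathematical Society}, 361(4):1749--1764,
2009. arXiv:0809.1404.

\end{thebibliography}
\end{small}

\end{document}
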